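\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\int_{\R^n}}
\newcommand{\uo}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sech}{sech}
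\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\large\bf Upper Semicontinuity and Generic Collapse of Attractors for
Non-autonomous Reaction-Diffusion Equations with Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider reaction-diffusion equations on $\R^n$ with a deterministic force and one linear multiplicative noise. We prove that pullback attractors exist and are upper semicontinuous in the noise intensity with no restriction on the growth of the nonlinearity. We then show that for a generic force the attractor is almost surely a single point. This holds for almost every intensity in general, and for every nonzero intensity when the force is periodic and the nonlinearity satisfies the usual conditions. Consequently, for a generic force, the random attractors converge to the deterministic attractor in the Hausdorff metric if and only if the latter is a point. An example shows that some forces must be excluded.
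\end{abstract}

\section{Introduction}

We study the small noise limit of the pullback attractors of the equation
\be\label{eq}
\frac{\partial u}{\partial t}+\lambda u-\Delta u=f(x,u)+g(t,x)+\alpha u\circ\frac{d\omega}{dt},
\qquad x\in\R^n .
\ee
Here $\lambda>0$, $\alpha\in\R$, $g\in L^2_{loc}(\R,L^2(\R^n))$, $\omega$ is a two-sided scalar Wiener process, and $\circ$ denotes the Stratonovich product. We write $\cala_\alpha(\tau,\omega)$ for the attractor at time $\tau$, and $\cala_0(\tau)$ for its deterministic counterpart.

Random attractors were studied in \cite{cf94}, and their upper semicontinuity in \cite{clr}; see \cite{blw,wan09} for unbounded domains and \cite{wan12} for time dependent forces. For equation \eqref{eq}, Wang \cite{wan14} proved that tempered attractors exist, that they are periodic when $g$ is, and that
\be\label{usc}
\lim_{\alpha\to0}\dist\big(\cala_\alpha(\tau,\omega),\cala_0(\tau)\big)=0
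\ee
for the Hausdorff semidistance of $L^2(\R^n)$. He assumed matching upper and lower polynomial bounds on $f$, a polynomial bound on $\partial f/\partial u$ and a square integrable bound on $\partial f/\partial x$. Under similar conditions, Zhao and Song \cite{zs} and Zhao \cite{zhao} obtained \eqref{usc} in $H^1(\R^n)$. Convergence in $L^p$ for related equations is due to Li, Gu and Li \cite{lgl}.

Our first result, Theorem \ref{thmA}, removes the growth restrictions. We assume only that $f$ is one-sided Lipschitz, satisfies a sign condition, and is locally integrable in $x$. As $t\to-\infty$, the force may grow at any exponential rate below $\lambda$, and this threshold cannot be raised. The attractors are upper semicontinuous in $(\alpha,g)$ at every point. The convergence takes place in $H^1$ if the bound on $\partial f/\partial x$ is added, and in $L^p$ if dissipativity of order $p$ is added.

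Our main aim is to decide whether \eqref{usc} can be strengthened to convergence in the Hausdorff metric. For deterministic perturbations of gradient systems with hyperbolic equilibria this is a theorem of Hale and Raugel \cite{hr}. Caraballo, Carvalho, Langa and Oliveira-Sousa \cite{cclo} extended it to random perturbations that are bounded in time, which covers multiplicative noise only after it is damped by a time dependent factor. Additive noise is known to reduce attractors to a point \cite{bby,bs,cclr,cs,cf98,fgs}. In contrast, the noise in \eqref{eq} leaves the dimension of the attractor of the unforced Chafee--Infante equation essentially unchanged \cite{cclr}.

We show that the unforced case is exceptional. By Theorem \ref{thmB}, for a dense $G_\delta$ set of time independent, periodic or translation bounded forces, $\cala_\alpha(\tau,\omega)$ is almost surely a single point for almost every $\alpha$. Under the hypotheses of \cite{wan14}, a generic periodic force has this property for \emph{every} $\alpha\ne0$. The same is true of a generic time independent force if $f$ is $C^1$ at $u=0$ uniformly in $x$. No smallness of $f$ or largeness of $\alpha$ is required. It follows that, generically, the limit \eqref{usc} is two-sided exactly when $\cala_0(\tau)$ is a point. For generic time independent forces, the random attractors in fact approach the set of equilibria in probability (Theorem \ref{thmC}). Proposition \ref{example} gives an equation with three hyperbolic equilibria for which Hausdorff convergence holds when $g=0$ and fails for arbitrarily small explicit $g$. We do not describe all exceptional forces, and we do not know whether ``every $\alpha\neq0$'' holds under the assumptions of Theorem \ref{thmA} alone.

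The difficulty is that the noise is one-dimensional, vanishes at $u=0$, and acts in a direction that need not have a sign. Moreover, the positive cone of $L^2(\R^n)$ has no interior. We use the rare excursions of the noise that bring the whole attractor close to zero. After such an excursion, a small increase of the force, or a suitable shift of the noise, lifts the least solution above the greatest one.

Several tools are borrowed. Domination by a linear equation on $\R^n$ appears in \cite{acdr}, and extremal complete solutions in \cite{chu,rrv}. Deterministic attractors without upper growth conditions were constructed in \cite{gk}. Identifying the extremal solutions by comparing their laws is the method of \cite{cs,fgs}, and Lemma \ref{swap} is a variant of the swap condition of \cite{bs}. The counting in Lemma \ref{count} is the familiar argument of statistical mechanics that a monotone family has at most countably many points of phase coexistence.

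Section 2 recalls the definitions and a comparison principle. In Section 3 we construct the cocycle, and in Section 4 we prove the estimates that give compactness. Section 5 treats existence and upper semicontinuity of the attractors, Section 6 their collapse, and Section 7 their convergence in the Hausdorff metric.

\section{Preliminaries}

The material in this section is standard. Function spaces are taken over $\R^n$, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2$. Inequalities between functions hold almost everywhere, and $c$, $C$ are positive constants that may change from line to line. We put $\dist_Y(A,A')=\sup_{a\in A}\inf_{a'\in A'}\|a-a'\|_Y$.

Let $\Omega$ be the set of $\omega\in C(\R,\R)$ with $\omega(0)=0$ and $\omega(t)/t\to0$ as $|t|\to\infty$. It carries the compact-open topology, the Wiener measure $P$, and the shifts $\theta_t\omega=\omega(\cdot+t)-\omega(t)$. Each $\theta_t$ with $t\neq0$ is ergodic. The next definition is taken from \cite{wan12}.

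\begin{defn}
A map $\Phi:\R^+\times\R\times\Omega\times L^2\to L^2$ is a continuous cocycle if $\Phi(t,\tau,\omega,u)$ is measurable in $(t,\omega,u)$, is continuous in $u$, equals $u$ for $t=0$, and satisfies
$\Phi(t+s,\tau,\omega,\cdot)=\Phi(t,\tau+s,\theta_s\omega,\cdot)\circ\Phi(s,\tau,\omega,\cdot)$.
Let $\cald$ be a collection of families $D=\{D(\tau,\omega)\}$ of nonempty subsets of $L^2$. A family $\cala\in\cald$ of compact sets is a $\cald$-pullback attractor if
\begin{itemize}
\item[(i)] $\omega\mapsto\dist_{L^2}(u,\cala(\tau,\omega))$ is measurable for all $u$ and $\tau$;
\item[(ii)] $\Phi(t,\tau,\omega,\cala(\tau,\omega))=\cala(\tau+t,\theta_t\omega)$ for all $t\ge0$, $\tau$ and $\omega$;
\item[(iii)] $\dist_{L^2}(\Phi(t,\tau-t,\theta_{-t}\omega,D(\tau-t,\theta_{-t}\omega)),\cala(\tau,\omega))\to0$ as $t\to\infty$, for all $D\in\cald$, $\tau$ and $\omega$.
\end{itemize}
\end{defn}

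There is at most one such attractor, since two of them would attract each other.

Write $\calh w=\partial_tw-\Delta w$. Let $\calv(a,b)$ be the space of $w\in C([a,b],L^2)\cap L^2((a,b),H^1)$ for which the distribution $\calh w$ is a function integrable on $(a,b)\times Q$ for every ball $Q$. We use the following forms of Kato's inequality \cite{kato}.

\begin{lem}\label{kato}
Let $w\in\calv(a,b)$, $F=\calh w$, $a\le s\le t\le b$ and $\mu\in\R$.
\begin{itemize}
\item[(i)] For $0\le\chi\in C_c^\infty(\R^n)$,
$$\ii\chi|w(t)|\le\ii\chi|w(s)|+\int_s^t\!\!\ii\big(\chi|F|+|\Delta\chi||w|\big).$$
\item[(ii)] If $F^+w^+$ is integrable, then
$$\|w^+(t)\|^2+2\int_s^t\|\nabla w^+\|^2\le\|w^+(s)\|^2+2\int_s^t\!\!\ii Fw^+ .$$
\item[(iii)] If $F\le\mu w+G$ on $\{w>0\}$, where $0\le G\in L^2((a,b),L^2)$, then
$$w(t)\le e^{(t-s)(\Delta+\mu)}w^+(s)+\int_s^te^{(t-r)(\Delta+\mu)}G(r)\,dr .$$
\item[(iv)] Let $w(a)\le\xi$, where $0\le\xi\in L^2$, and let $m\ge0$ be continuous with $\int_a^bm\ge1$. If $F(t)\le\mu w(t)-m(t)e^{(t-a)(\Delta+\mu)}\xi$ on $\{w>0\}$, then $w(b)\le0$.
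\end{itemize}
\end{lem}

\begin{proof}
Let $j\in C^2(\R)$ have $j(0)=0$ and bounded first and second derivatives. Mollifying $w$ in $x$, applying the chain rule and passing to the limit, we find
$$
\ii\chi j(w(t))+\int_s^t\!\!\ii\chi j''(w)|\nabla w|^2
=\ii\chi j(w(s))+\int_s^t\!\!\ii\big(\chi j'(w)F+j(w)\Delta\chi\big).
$$
For (i), take $j(r)=\sqrt{r^2+\eps^2}-\eps$ and let $\eps\to0$. For (ii), take $j'(0)=0$ and $j''\in C_c(0,\infty)$ with $0\le j''\le1$. Let $\chi$ increase to $1$ with $\|\Delta\chi\|_\infty\to0$, and then let $j''$ increase to $1_{(0,\infty)}$. Monotone convergence applies to $F^+$ and $F^-$ separately.

In (iii), let $\Theta\ge0$ be the right-hand side. Then $\calh(w-\Theta)\le\mu(w-\Theta)$ on $\{w>\Theta\}$, so (ii) and Gronwall's inequality give $w\le\Theta$. In (iv) we may decrease $m$ so that $\int_a^bm=1$. The same argument then applies with $\Theta(t)=(1-\int_a^tm)\,e^{(t-a)(\Delta+\mu)}\xi$.
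\end{proof}

\section{Stochastic Reaction-Diffusion Equations with Arbitrary Growth}

Throughout the paper, $f(x,s)$ is measurable in $x$ and continuous in $s$, and there are $\ell\ge0$ and $0\le\psi\in L^2$ such that
\begin{align}
&f(x,s)-f(x,r)\le\ell(s-r)\quad\text{for } s\ge r,\label{f1}\\
&f(x,s)s\le\psi(x)|s|,\label{f2}\\
&f(\cdot,s)\in L^1_{loc}(\R^n)\quad\text{for every } s\in\R.\label{f3}
\end{align}
In particular $|f(\cdot,0)|\le\psi$. We write
$$h=g+f(\cdot,0).$$
Fix any $\gamma\in(0,\lambda)$. The force belongs to the space
$$
\calg=\Big\{g\in L^2_{loc}(\R,L^2):\ \int_{-\infty}^0e^{\gamma r}\|g(r)\|\,dr<\infty\Big\}.
$$
Convergence in $\calg$ means convergence both in $L^2_{loc}(\R,L^2)$ and in this weighted integral.

The next two conditions are optional and serve only to strengthen the topology:
\begin{align}
&f\text{ is } C^1\text{ in }x\text{ and }|\nabla_xf(x,s)|\le\psi_3(x)+C|s|,\quad\psi_3\in L^2;\label{fH}\\
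&f(x,s)s\le-\alpha_1|s|^p+\psi_1(x),\quad\alpha_1>0,\ p\ge2,\ \psi_1\in L^1.\label{fp}
\end{align}
From now on, $Y$ denotes $L^2$, or $H^1$ if \eqref{fH} holds, or $L^p$ if \eqref{fp} holds. For instance, $f(x,s)=e^{-|x|^2}\tanh s-se^{s^2}$ satisfies \eqref{f1}--\eqref{fp} for every $p\geq2$.

The hypotheses of \cite{wan14,zs} include \eqref{f1}, \eqref{fH}, \eqref{fp} and
\be\label{poly}
|f(x,s)|\le\alpha_2|s|^{p-1}+\psi_2(x),\qquad\psi_2\in L^2 .
\ee
They imply \eqref{f3}, and also \eqref{f2}, because
$$f(x,s)\sgn s\le\min\{\psi_1/|s|,\ \ell|s|+\psi_2\}\le\sqrt{\ell\psi_1}+\psi_2 .$$
The forces considered there satisfy $\int_{-\infty}^0e^{\delta r}\|g(r)\|^2dr<\infty$ for some $\delta\in[0,\lambda)$, and hence lie in $\calg$ for $\gamma=\lambda/2$.

As in \cite{wan14}, equation \eqref{eq} is interpreted pathwise. Given a continuous function $W$, put $z=e^{-W}$. We call $u$ a solution on $[a,b]$ driven by $(W,g)$ if
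\be\label{v}
v=zu\in\calv(a,b)\quad\text{and}\quad\calh v=z\big(-\lambda u+f(x,u)+g\big).
\ee
Equation \eqref{eq} corresponds to $W=\alpha\omega$. The solutions depend only on the increments of $W$. The weak solutions used in \cite{wan14} are solutions in this sense.

\begin{lem}\label{comp}
Let $u$, $u'$ be solutions driven by $(W,g)$, and let $v=zu$, $v'=zu'$. Then for $t\ge s$,
\begin{align}
(v-v')(t)&\le e^{(t-s)(\Delta+\ell)}(v-v')^+(s),\label{c1}\\
|v(t)|&\le e^{(t-s)(\Delta+\ell)}|v(s)|+\int_s^tz(r)e^{(t-r)(\Delta+\ell)}|h(r)|\,dr,\label{c2}\\
|v(t)|&\le e^{(t-s)(\Delta-\lambda)}|v(s)|+\int_s^tz(r)e^{(t-r)(\Delta-\lambda)}(\psi+|g(r)|)\,dr.\label{c3}
\end{align}
The first two estimates use only \eqref{f1} and $f(\cdot,0)\in L^2$.
\end{lem}

\begin{proof}
Apply Lemma \ref{kato}(iii) to $v-v'$ and to $\pm v$, using \eqref{f1} for the first two estimates and \eqref{f2} for the third.
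\end{proof}

By \eqref{c1}, solutions are unique and preserve the order of their initial data. To construct them, write
$$f(x,s)=\ell s+f(x,0)-\beta(x,s).$$
The function $\beta(x,\cdot)$ is continuous and nondecreasing, and vanishes at $0$. Its Yosida approximations are nondecreasing, Lipschitz uniformly in $x$, and bounded in absolute value by $|\beta|$. For each $x$ they converge to $\beta(x,\cdot)$ locally uniformly. The uniform integrability argument below goes back to Strauss \cite{str}.

\begin{lem}\label{cpt}
Let $W_k\to W$ in $C[a,b]$ and $g_k\to g$ in $L^2((a,b),L^2)$. Let $\beta_k$ be either $\beta$ for all $k$, or the sequence of Yosida approximations. Let $u_k$ solve \eqref{v} with $\beta_k$, $W_k$, $g_k$, and suppose $|u_k(a)|\le\xi_k$, where $\xi_k$ converges in $L^2$. Then a subsequence converges in $C([a',b],L^2)$, for every $a'\in(a,b)$, to a solution driven by $(W,g)$. If $u_k(a)$ converges in $L^2$, one may take $a'=a$.
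\end{lem}

\begin{proof}
Put $v_k=z_ku_k$. By \eqref{c2}, $|v_k|\le\Theta_k$ for a sequence $\Theta_k$ that converges in $C([a,b],L^2)$. Lemma \ref{kato}(ii), applied to $\pm v_k$, gives
\be\label{ener}
\int_a^b\|\nabla v_k\|^2+\int_a^b\!\!\ii\beta_k(x,u_k)u_k\le C .
\ee
The constant depends only on $f$ and on bounds for $b-a$, $|W_k|$, $\|u_k(a)\|$ and $\int_a^b\|g_k\|^2$. For every bounded measurable set $E\subset(a,b)\times\R^n$ and every $R>0$, it follows that
$$
\int_E|\beta_k(x,u_k)|\le\int_E\big(|\beta(x,R)|+|\beta(x,-R)|\big)+\frac CR .
$$
By \eqref{f3}, the functions $\beta_k(x,u_k)$ are uniformly integrable on bounded sets.

Thus, for each ball $Q$, $v_k$ is bounded in $L^2((a,b),H^1(Q))$ and $\partial_tv_k$ is bounded in $L^1((a,b),H^{-n-1}(Q))$. By the Aubin--Lions--Simon lemma \cite{sim}, a subsequence converges almost everywhere, and in $L^2$ on bounded sets, to some $v=zu$. By Vitali's theorem, $\calh v_k$ converges to the right-hand side of \eqref{v} in $L^1$ on bounded sets.

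For almost every $s$, $v_k(s)$ converges in $L^1_{loc}$. This also holds for $s=a$ if $u_k(a)$ converges. For such $s$, Lemma \ref{kato}(i) applied to $v_k-v_m$ shows that $v_k$ is Cauchy in $C([s,b],L^1(Q))$ for every $Q$. Finally, the majorants $\Theta_k(t)$ form a precompact subset of $L^2$. Hence the functions $|v_k(t)|^2$ are uniformly integrable and have uniformly small tails, and $v_k$ is Cauchy in $C([s,b],L^2)$.
\end{proof}

The approximate equations have globally Lipschitz nonlinearities, so Lemma \ref{cpt} yields a global solution for every initial value in $L^2$. Let $\Phi_\alpha(t,\tau,\omega,u_\tau)$ be the value at time $\tau+t$ of the solution driven by $(\alpha\theta_{-\tau}\omega,g)$ that equals $u_\tau$ at time $\tau$. By Lemma \ref{cpt} and uniqueness, $\Phi_\alpha$ is jointly continuous in $(t,\omega,u_\tau)$, and is a continuous cocycle.

Call a function or family of sets $D(t)$ in $L^2$ \emph{moderate} if
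$$\limsup_{t\to-\infty}|t|^{-1}\log\|D(t)\|<\lambda,$$
where the norm of a set is the supremum of the norms of its elements. Call it \emph{tempered} if this upper limit is at most $0$. We let $\cald$ consist of the families of bounded nonempty sets for which $t\mapsto D(\tau+t,\theta_t\omega)$ is moderate for all $\tau$ and $\omega$. It contains the tempered families used in \cite{wan14}.

\section{Uniform Estimates and Compactness of Solutions}

We first show that convergence of solutions in $L^2$ improves to convergence in $Y$. The argument does not require $f(x,u)$ to be square integrable.

\begin{lem}\label{strong}
Let $W_k\to W$ in $C[a,b]$ and $g_k\to g$ in $L^2((a,b),L^2)$. Let $u_k$ be solutions driven by $(W_k,g_k)$ with $u_k\to u$ in $C([a,b],L^2)$. Then $u_k(b)\in Y$ and $u_k(b)\to u(b)$ in $Y$.
\end{lem}

\begin{proof}
It suffices to find a subsequence of $v_k(b)=z_k(b)u_k(b)$ that converges in $Y$.

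\emph{The case $Y=H^1$.} Put $\eps(s)=\sup_k\int_s^b(1+\|g_k\|^2)$, so that $\eps(s)\to0$ as $s\to b$. Let $D_yv=(v(\cdot+y)-v)/|y|$ and $\psi^y=\int_0^1\psi_3(\cdot+ry)\,dr$. Let $\Theta\ge0$ solve $\calh\Theta=\ell\Theta$ on $(s,b)$ with $\Theta(s)\in L^2$, and put $w=\pm D_yv_k-\Theta$. By \eqref{f1} and \eqref{fH},
$$
\calh w\le\ell w+z_k\psi^y+C|v_k|\pm z_kD_yg_k\quad\text{on }\{w>0\}.
$$
We have $\|\psi^y\|\le\|\psi_3\|$ and $|(D_yg_k,w^+)|\le\|g_k\|\|\nabla w^+\|$. Lemma \ref{kato}(ii) and Gronwall's inequality therefore give
\be\label{h1}
\|w^+(t)\|^2+\int_s^t\|\nabla w^+\|^2\le C\|w^+(s)\|^2+C\eps(s),\qquad s\le t\le b .
\ee

First take $\Theta=0$ and $a'=(a+b)/2$. By \eqref{ener}, there is $s\in(a,a')$, depending on $k$, with $\|\nabla v_k(s)\|\le C$. Letting $y\to0$ in \eqref{h1}, we see that $\|\nabla v_k(t)\|\le C$ for all $t\in[a',b]$ and that $v_k$ is bounded in $L^2((a',b),H^2)$. By interpolation, $v_k$ converges in $L^2((a',b),H^1)$. After passing to a subsequence, $v_k(s)$ converges in $H^1$ for all $s$ in a set $I$ of full measure in $(a',b)$.

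Next take $s\in I$ and $\Theta(s)=|D_yv_k(s)|$, and let $y\to0$ along the $i$th axis. Then \eqref{h1} yields
$$
\Big\|\Big(|\partial_iv_k(b)|-e^{(b-s)(\Delta+\ell)}|\partial_iv_k(s)|\Big)^+\Big\|^2\le C\eps(s).
$$
The subtracted term converges in $L^2$, and $s$ can be taken arbitrarily close to $b$. Hence the functions $|\nabla v_k(b)|^2$ are uniformly integrable and have uniformly small tails.

By Vitali's theorem, it remains to show that $\nabla v_k(b)$ is locally Cauchy in measure. Let $\chi\in C_c^\infty(\R^n)$, and let $\vartheta$ be a smooth function with $\vartheta(r)=r$ for $|r|\le R$ and $\vartheta'$ of compact support. The function $p_k=\chi\vartheta(v_k)$ satisfies
$$
\calh p_k=\chi\vartheta'(v_k)\calh v_k-\chi\vartheta''(v_k)|\nabla v_k|^2-2\vartheta'(v_k)\nabla\chi\cdot\nabla v_k-\vartheta(v_k)\Delta\chi .
$$
Where $\vartheta'(v_k)\ne0$ we have $|u_k|\le R'$ for some $R'$, and so $|f(x,u_k)|\le|f(x,R')|+|f(x,-R')|+2\ell R'$. Thus $\calh p_k=F_1+F_2$ on $(a',b)$, with $\|F_1(t)\|_{L^1}\le C$ and $|F_2|\le C|g_k|$. We use Duhamel's formula together with
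$$
\|\nabla e^{t\Delta}\|_{L^1\to L^1}\le Ct^{-1/2},\qquad
\Big\|\nabla\int_s^be^{(b-r)\Delta}F_2(r)\,dr\Big\|^2\le\int_s^b\|F_2\|^2 .
$$
It follows that $\nabla p_k(b)-e^{(b-s)\Delta}\nabla p_k(s)$ has norm at most $C\eps(s)^{1/2}$ in $L^1(\operatorname{supp}\chi)$. For $s\in I$ the second term converges in $L^2$, so $\nabla p_k(b)$ is Cauchy in $L^1$. Now $\nabla p_k(b)=\nabla v_k(b)$ almost everywhere on the set where $\chi=1$ and $|v_k(b)|\le R$, and the set $\{|v_k(b)|>R\}$ has measure at most $C/R^2$. As $\chi$ and $R$ are arbitrary, the claim follows.

\emph{The case $Y=L^p$.} Let $\xi=(2\psi_1/\alpha_1)^{1/p}\in L^p$. By \eqref{f2} and \eqref{fp},
$$f(x,s)\sgn s\le\psi-\tfrac{\alpha_1}2\big((|s|-\xi)^+\big)^{p-1}.$$
Along a subsequence, $|v_k(a)|\le\Theta_a\in L^2$ and $z_k(\psi+|g_k|)\le G\in L^2((a,b),L^2)$. Choose constants with $z_k\le C_1$ and $\frac{\alpha_1}2z_k^{2-p}\ge c_1>0$, and solve
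$$
\calh\Theta+c_1\big((\Theta-C_1\xi)^+\big)^{p-1}=G,\qquad\Theta(a)=\Theta_a .
$$
This is the forced gradient flow of the convex functional $\frac12\|\nabla\Theta\|^2+\frac{c_1}p\|(\Theta-C_1\xi)^+\|_{L^p}^p$. By \cite[Th\'eor\`eme 3.6]{bre}, it has a solution along which the functional is integrable in time and finite for every $t>a$. In particular $\Theta\in\calv(a,b)$. Lemma \ref{kato}(iii), applied to $-\Theta$ and then to $\pm v_k-\Theta$, gives $|v_k|\le\Theta$. Since $\Theta(b)\in L^p$, dominated convergence finishes the proof.
\end{proof}

We turn to long time estimates. For $W\in\Omega$ and $g\in\calg$, define
\be\label{B}
B(t)=\int_{-\infty}^te^{-\lambda(t-r)+W(t)-W(r)}e^{(t-r)\Delta}\big(\psi+|g(r)|\big)\,dr .
\ee
For every $\eps>0$ we have $|W(r)|\le C_\eps+\eps|r|$. Hence, for $t\le0$ and $\eps<\lambda-\gamma$,
\be\label{Bgrow}
\|B(t)\|\le Ce^{2\eps|t|}\int_{-\infty}^te^{-(\lambda-\eps)(t-r)}\big(1+\|g(r)\|\big)\,dr\le Ce^{(\gamma+2\eps)|t|}.
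\ee
So $B$ is moderate. A solution defined on all of $\R$ is called complete. Letting $s\to-\infty$ in \eqref{c3}, we see that a complete solution $u$ is moderate if and only if
\be\label{dom}
|u(t)|\le B(t)\quad\text{for all }t\in\R .
\ee

For $W_k,W\in\Omega$, we write $(W_k,g_k)\to(W,g)$ if $g_k\to g$ in $\calg$, $W_k\to W$ locally uniformly, and $|W_k(t)|\le N+(\lambda-\gamma)|t|$ with $N$ independent of $k$. In particular, $(\alpha_k\omega,g_k)\to(\alpha\omega,g)$ whenever $\omega\in\Omega$ and $(\alpha_k,g_k)\to(\alpha,g)$ in $\R\times\calg$.

\begin{lem}\label{pull}
Let $(W_k,g_k)\to(W,g)$ and $s_k\to-\infty$. Let $u_k$ be solutions on $[s_k,\infty)$ driven by $(W_k,g_k)$, with
\be\label{small}
e^{\lambda s_k-W_k(s_k)}\|u_k(s_k)\|\to0 .
\ee
Then a subsequence converges to a moderate complete solution driven by $(W,g)$, locally uniformly in $L^2$ and at every time in $Y$. This applies in particular to any sequence of moderate complete solutions driven by $(W_k,g_k)$.
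\end{lem}

\begin{proof}
Let $B_k$ be the function \eqref{B} for $(W_k,g_k)$. Since $e^{\lambda r-W_k(r)}\le e^{N+\gamma r}$ for $r\le0$, dominated convergence gives $B_k(a)\to B(a)$ in $L^2$ for every $a$. By \eqref{c3} and \eqref{small}, $|u_k(a)|\le B_k(a)+r_k$ with $\|r_k\|\to0$. Lemma \ref{cpt} and a diagonal argument produce a complete solution satisfying \eqref{dom}. Convergence in $Y$ follows from Lemma \ref{strong}. For moderate complete solutions, \eqref{small} holds if $s_k\to-\infty$ fast enough.
\end{proof}

\section{Existence and Upper Semicontinuity of Attractors}

Let $\calk(t,W,g)$ be the set of values at time $t$ of the moderate complete solutions driven by $(W,g)$. We omit $g$ when it is fixed.

\begin{lem}\label{K}
The set $\calk(t,W,g)$ is nonempty, compact in $Y$ and connected in $L^2$. If $(W_k,g_k)\to(W,g)$, then
\be\label{Kusc}
\dist_Y\big(\calk(t,W_k,g_k),\calk(t,W,g)\big)\to0 .
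\ee
There are a least and a greatest moderate complete solution, denoted by $\uu(\cdot,W)$ and $\uo(\cdot,W)$.
\end{lem}

\begin{proof}
Compactness and \eqref{Kusc} follow from Lemma \ref{pull}. The solution with value $B(-k)$ at time $-k$ lies above every moderate complete solution, by \eqref{dom} and \eqref{c1}. By Lemma \ref{pull}, a subsequence of these solutions converges to a moderate complete solution, which is therefore the greatest one. The least one is obtained from $-B$.

Finally, transport the convex set $\{u:|u|\le B(s)\}$ from time $s$ to time $t$. Its image is connected and contains $\calk(t,W)$. By Lemma \ref{pull}, it lies in any given neighborhood of $\calk(t,W)$ when $-s$ is large. Hence $\calk(t,W)$ is connected.
\end{proof}

\begin{thm}\label{thmA}
Assume \eqref{f1}--\eqref{f3}, and let $g\in\calg$ and $\alpha\in\R$. Then
$$\cala_{\alpha,g}(\tau,\omega)=\calk(\tau,\alpha\theta_{-\tau}\omega,g)$$
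is the unique $\cald$-pullback attractor of \eqref{eq}. It is compact in $Y$ and attracts every member of $\cald$ in the norm of $Y$. For all $\tau\in\R$, $\omega\in\Omega$ and $(\alpha_0,g_0)\in\R\times\calg$,
\be\label{main}
\lim_{(\alpha,g)\to(\alpha_0,g_0)}\dist_Y\big(\cala_{\alpha,g}(\tau,\omega),\cala_{\alpha_0,g_0}(\tau,\omega)\big)=0 .
\ee
The attractor is $T$-periodic in $\tau$ if $g$ is $T$-periodic. It is tempered if, for some $\delta\in[0,\lambda)$ and all $c>0$,
\be\label{gtemp}
\lim_{t\to-\infty}e^{ct}\int_{-\infty}^0e^{\delta r}\|g(r+t)\|^2dr=0 .
\ee
\end{thm}

\begin{proof}
We have $\cala_{\alpha,g}(\tau+t,\theta_t\omega)=\calk(\tau+t,\alpha\theta_{-\tau}\omega,g)$. So the family is invariant, and it belongs to $\cald$ by \eqref{Bgrow} and \eqref{dom}. Under \eqref{gtemp} it is tempered, by the first inequality in \eqref{Bgrow} and the Cauchy--Schwarz inequality. Initial values taken from a member of $\cald$ satisfy \eqref{small}, so Lemma \ref{pull} gives attraction in $Y$. Compactness and \eqref{main} are contained in Lemma \ref{K}.

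The space $\Omega$ is the union of the closed sets
$$\Omega_N=\{\omega:\ |\alpha\omega(t)|\le N+(\lambda-\gamma)|t|\text{ for all }t\},\qquad N=1,2,\dots$$
On each of them, $\omega\mapsto\dist_{L^2}(u,\calk(\tau,\alpha\omega))$ is lower semicontinuous by \eqref{Kusc}. This proves measurability. If $g$ is $T$-periodic, translation of complete solutions gives
\be\label{shift}
\calk(t+T,W)=\calk(t,\theta_TW),
\ee
and periodicity follows.
\end{proof}

Condition \eqref{gtemp} is the one assumed in \cite{wan14}, so the attractors found there coincide with ours. The restriction $\gamma<\lambda$ cannot be replaced by a larger bound. Indeed, let $f=0$ and $g=e^{-\gamma' t}g_0$, where $\gamma'>\lambda$ and $0\le g_0\ne0$. By Duhamel's formula, the solutions starting from $0$ at time $s$ are unbounded at time $0$ as $s\to-\infty$.

\section{Collapse of Attractors for Generic Forces}

We say that the attractor \emph{collapses} at $(\alpha,g)$ if, for every $\tau$, the set $\cala_{\alpha,g}(\tau,\omega)$ is a single point for almost every $\omega$. The functional $\Lambda(u)=\arctan(u,e^{-|x|})$ is continuous and strictly increasing on $L^2$. Define
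$$
\Gamma(\alpha,g)=\sum_{j=1}^\infty2^{-j}\,\E\big[\Lambda(\uo(-j,\alpha\omega))-\Lambda(\uu(-j,\alpha\omega))\big].
$$
The two terms in brackets are the maximum and the minimum of $\Lambda$ on $\calk(-j,\alpha\omega,g)$. By \eqref{Kusc} they are semicontinuous on each $\Omega_N$, and hence measurable. By \eqref{Kusc} and Fatou's lemma, $\Gamma$ is upper semicontinuous on $\R\times\calg$. By forward uniqueness, the attractor collapses at $(\alpha,g)$ if and only if $\Gamma(\alpha,g)=0$. Our task is thus to find dense sets of zeros of $\Gamma$.

We begin by varying the force in one direction. Fix $\mu\in(\gamma,\lambda)$, and for $g\in\calg$ put
$$
\hat g(t)=\int_{-\infty}^te^{(t-r)(\Delta-\mu)}\big(\psi+|g(r)|\big)\,dr .
$$
Then $\hat g\in\calg$ and
\be\label{exc}
0\le e^{(t-r)(\Delta-\mu)}\hat g(r)\le\hat g(t)\quad\text{for }r\le t .
\ee

\begin{lem}\label{count}
For every $g\in\calg$ and $\alpha\ne0$,
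$$\sum_{0\le\eps\le1}\Gamma(\alpha,g+\eps\hat g)\le\pi .$$
In particular, the attractor collapses at $(\alpha,g+\eps\hat g)$ for all but countably many $\eps\in[0,1]$.
\end{lem}

\begin{proof}
Let $W=\alpha\omega$. For $j\in\mathbb Z$, put
$$
R_j=\sup_{r\le j}e^{-(\lambda-\mu)(j-r)/2+W(j)-W(r)},\qquad
Z_j=\frac1{R_j}\int_j^{j+1}e^{W(j)-W(t)}dt .
$$
The sequence $Z_j$ is stationary and ergodic. The integral in $Z_j$ is independent of $R_j<\infty$ and exceeds any bound with positive probability. Hence $\limsup_{j\to-\infty}Z_j=\infty$ almost surely. Fix such an $\omega$.

By \eqref{dom} and \eqref{exc}, every moderate complete solution with force $g+\eps\hat g$, $0\le\eps\le1$, satisfies
$$|u(j)|\le C_0R_j\,\hat g(j),\qquad C_0=1+\frac2{\lambda-\mu}.$$
Let $u$ and $u'$ be such solutions for parameters $\eps<\eps'$. On $[j,j+1]$, put $w=e^{W(j)-W(t)}(u-u')$ and $\xi=2C_0R_j\hat g(j)$. Then $w(j)\le\xi$. On $\{w>0\}$, \eqref{f1} and \eqref{exc} give
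$$
\calh w\le\ell w-(\eps'-\eps)e^{W(j)-W(t)}\hat g(t)\le\ell w-m(t)e^{(t-j)(\Delta+\ell)}\xi,
$$
where
$$m(t)=\frac{(\eps'-\eps)e^{-\ell-\mu}}{2C_0R_j}\,e^{W(j)-W(t)}.$$
When $Z_j$ is large, Lemma \ref{kato}(iv) yields $u(j+1)\le u'(j+1)$. This happens for arbitrarily negative $j$. The order then persists, by Lemma \ref{kato}(iii), and so $u\le u'$ on $\R$.

Thus the greatest solution for $\eps$ lies below the least solution for $\eps'$. At any fixed time, the intervals $[\Lambda(\uu),\Lambda(\uo)]\subset(-\pi/2,\pi/2)$ belonging to different parameters therefore have disjoint interiors. Summing their lengths over any finite set of parameters and taking expectations proves the lemma.
\end{proof}

The exceptional parameters in Lemma \ref{count} may depend on $\alpha$. To treat all intensities with one force, we shift the noise instead.

\begin{lem}\label{swap}
Let $g$ be $T$-periodic and $\alpha\ne0$. Let $t_1>0$, and let $\zeta$ be a Lipschitz function that vanishes on $(-\infty,0]$ and is constant on $[t_1,\infty)$. Suppose
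\be\label{order}
\uo(t_1,\alpha\omega)\le\uu(t_1,\alpha\omega+\zeta)
\ee
for all $\omega$ in a set of positive probability. Then the attractor collapses at $(\alpha,g)$.
\end{lem}

\begin{proof}
The two paths have the same increments after $t_1$, so \eqref{order} persists at all later times. Fix $t\in\R$. By \eqref{shift} and Birkhoff's theorem,
$$\frac1m\sum_{j=1}^m\Lambda(\uo(t+jT,\alpha\omega))\to\E\Lambda(\uo(t,\alpha\omega))\quad\text{almost surely},$$
and likewise for $\uu$. By the Cameron--Martin theorem, the law of $\omega+\zeta/\alpha$ is equivalent to $P$. So the averages for $\uu$ have the same almost sure limit when $\alpha\omega$ is replaced by $\alpha\omega+\zeta$. Now \eqref{order} gives $\E\Lambda(\uo(t,\alpha\omega))\le\E\Lambda(\uu(t,\alpha\omega))$, and hence $\Gamma(\alpha,g)=0$.
\end{proof}

To verify \eqref{order} on the whole space we need pointwise control at infinity. Let $\kappa=\sqrt\lambda/2$. A \emph{weight} is a positive function $\phi\in L^2$ such that
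$$
\phi(x+y)\le e^{\kappa|y|}\phi(x)\ \text{ for all }x,y,\qquad e^{t\Delta}\psi\le C_t\phi\ \text{ for every }t>0 .
$$
Weights are continuous and bounded. For example, $e^{-\kappa|\cdot|}*\xi$ is a weight whenever $\xi\in L^2$, $\xi\ge\psi$ and $\xi\ne0$. The inequality $\kappa|y|\le|y|^2/(8t)+\lambda t/2$, together with Jensen's inequality for the lower bound, gives
\be\label{wt}
2^{-n/2}e^{-\lambda t/2}\phi\le e^{t\Delta}\phi\le2^{n/2}e^{\lambda t/2}\phi .
\ee
Consequently, if $|g|\le C(\psi+\phi)$, then for $\eta>0$ and $t\le0$,
\be\label{Bw}
e^{\eta\Delta}B(t)\le C_\eta\,e^{-\lambda t/2+W(t)}\rho\,\phi,
\qquad\rho=\int_{-\infty}^0e^{\lambda r/2-W(r)}dr .
\ee

Let $W=\alpha\omega$ with $\alpha\ne0$. Then $P(\rho\le\delta)>0$ for every $\delta>0$. To see this, write
$$\rho=\int_{-1}^0e^{\lambda r/2-W(r)}dr+e^{-\lambda/2-W(-1)}\rho',$$
where $\rho'$ is finite and independent of $W|_{[-1,0]}$. For large $M$, the event that $\rho'\le M$ and $|W(r)+Mr|\le1$ on $[-1,0]$ has positive probability, and on it $\rho\le e/M+Me^{1-M}$. Since $\rho$ is independent of $W|_{[0,\infty)}$, we may also require $W$ to stay uniformly close to a given continuous path starting at $0$ on a bounded interval $[0,t_1]$.

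For periodic forces we use the condition
\be\label{flin}
|f(x,s)|\le C|s|+\psi(x)\quad\text{for }|s|\le1 .
\ee
It follows from \eqref{poly} and does not restrict the growth of $f$ for large $s$.

\begin{lem}\label{window}
Assume \eqref{flin}, and let $\phi$ be a weight. Let $g$ be $T$-periodic with $|g|\le C(\psi+\phi)$, and suppose $g(t)=\psi+\phi$ for $0\le t\le2\eta$, where $0<2\eta<\min\{1,T\}$. Then the attractor collapses at $(\alpha,g)$ for every $\alpha\ne0$.
\end{lem}

\begin{proof}
Put $W=\alpha\omega$, $\zeta(t)=\min\{(t-\eta)^+,\eta\}$, $W'=W+\zeta$ and $z'=e^{-W'}$. Let $u=\uo(\cdot,W)$ and $u'=\uu(\cdot,W')$. We work on the event that $\rho\le\delta$ and $|W|\le1$ on $[0,2\eta]$, which has positive probability. The constants below are independent of $\delta$ and $\eps$. The paths $W$ and $W'$ have the same $B(0)$, and by \eqref{wt} and \eqref{Bw},
\be\label{w1}
e^{t\Delta}B(0)\le C\delta\phi\quad\text{for }\eta\le t\le2\eta .
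\ee

We first bound $u'$ from below. For small $\eps>0$ and $0\le t\le2\eta$, let
$$\Theta(t)=\eps\int_0^te^{r\Delta}\phi\,dr-e^{t\Delta}B(0).$$
Then $\Theta(0)\le u'(0)$ and $\Theta\le C\eps\phi$. Where $z'u'<\Theta$, we have $u'\le C\eps\phi\le1$, so \eqref{f2} and \eqref{flin} give $f(x,u')-\lambda u'\ge-\psi-C\eps\phi$. On this set, therefore,
$$\calh(z'u')\ge e^{-2}(1-C\eps)\phi\ge\eps\phi=\calh\Theta,$$
provided $\eps$ is small. Fix such an $\eps$. By Lemma \ref{kato}(iii), $z'u'\ge\Theta$. By \eqref{wt} and \eqref{w1}, there is $c_1>0$ such that $zu'\ge c_1\phi$ on $[\eta,2\eta]$ for all small $\delta$.

Now let $w=z(u-u')$. The paths agree up to time $\eta$, so \eqref{c1} and \eqref{w1} give $w(\eta)\le C\delta\phi$. On $(\eta,2\eta)$ we have $zu'=e^\zeta z'u'$ and $\dot\zeta=1$. Hence
$$\calh w\le\ell w-zu'\le\ell w-c_1\phi\quad\text{on }\{w>0\}.$$
For small $\delta$, Lemma \ref{kato}(iv) applies with $\xi=C\delta\phi$ and $m=1/\eta$. It gives $w(2\eta)\le0$, which is \eqref{order}.
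\end{proof}

A time independent force cannot be made positive by a small perturbation. In this case we use the linearization at zero. Assume that there is $V\in L^\infty$ such that $N(x,s)=f(x,s)-f(x,0)-V(x)s$ satisfies
\be\label{fC1}
\sigma(r):=\sup_{x\in\R^n}\ \sup_{-r\le s<s'\le r}\frac{|N(x,s')-N(x,s)|}{s'-s}\to0\quad\text{as }r\to0 .
\ee
Let $L=\Delta-\lambda+V$ and $K=\|V-\lambda\|_\infty$. For $0\le\xi\in L^2$,
\be\label{gauss}
e^{-Kt}e^{t\Delta}\xi\le e^{tL}\xi\le e^{Kt}e^{t\Delta}\xi .
\ee

\begin{lem}\label{auton}
Assume \eqref{fC1}, let $\phi$ be a weight, and let $g$ be independent of time. Suppose $|h|\le C\phi$, and that $e^{t_0L}h\ge c\phi$ or $e^{t_0L}h\le-c\phi$ for some $t_0\ge0$. Then the attractor collapses at $(\alpha,g)$ for every $\alpha\ne0$.
\end{lem}

\begin{proof}
Replacing $u$ by $-u$ if necessary, we assume $e^{t_0L}h\ge c\phi$. Let $t_1=t_0+1$, and let $\chi\neq0$ be a Lipschitz function supported in $[0,1]$ with $0\le\chi\le1$. For large $M$, put
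$$\zeta(t)=-\log\big(1+\chi(t)e^{-Mt}\big),\qquad W=\alpha\omega,\qquad W'=W+\zeta,\qquad z'=e^{-W'}.$$
We work on the event that $\rho\le1/M$ and $\frac12\le z(t)e^{-Mt}\le2$ on $[0,t_1]$. It has positive probability, and on it
\be\label{a1}
\tfrac12\chi\le z'-z\le2\chi .
\ee
Let $u=\uo(\cdot,W)$ and $u'=\uu(\cdot,W')$. The constants below are independent of $M$.

By \eqref{c2} on $[-1,0]$, \eqref{dom} and \eqref{Bw}, both $|u(0)|$ and $|u'(0)|$ are at most
$$e^{\ell-W(-1)}e^\Delta B(-1)+C\phi\int_{-1}^0e^{-W(r)}dr\le C\rho\phi\le C\phi/M .$$
On $[0,t_1]$, both $z$ and $z'$ are comparable with $e^{Mt}$. A second use of \eqref{c2} therefore gives
\be\label{a2}
|u(t)|+|u'(t)|\le C\phi/M,\qquad0\le t\le t_1 .
\ee

The function $w=z'u'-zu$ solves
$$w_t=Lw+(z'-z)h+E,\qquad E=z'N(x,u')-zN(x,u).$$
Write $E=(z'-z)N(x,u)+z'(N(x,u')-N(x,u))$, and note that $z'(u'-u)=w-(z'-z)u$. By \eqref{fC1}, \eqref{a1} and \eqref{a2},
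$$|E|\le\sigma_M(|w|+C\phi),\qquad\sigma_M=\sigma(C\|\phi\|_\infty/M)\to0\ \text{ as }M\to\infty .$$
By \eqref{wt} and \eqref{gauss}, $c\phi\le e^{tL}\phi\le C\phi$ for $0\le t\le t_1$. The quantity $\|w(t)/\phi\|_\infty$ is bounded for each $M$, by \eqref{a2}. Duhamel's formula and Gronwall's inequality then give $|w|\le C\phi$ uniformly for large $M$. Using Duhamel's formula once more, we obtain
$$
w(t_1)\ge\frac12\int_0^1\chi(r)e^{(1-r)L}e^{t_0L}h\,dr-C\Big(\frac1M+\sigma_M\Big)\phi
\ge\Big(c-\frac CM-C\sigma_M\Big)\phi .
$$
This is nonnegative for large $M$. Since $z'(t_1)=z(t_1)$, \eqref{order} holds, and Lemma \ref{swap} applies.
\end{proof}

The next lemma shows that such forces are dense. Its use of a Harnack inequality between two times resembles an argument of Kor\'anyi and Taylor \cite{kt}.

\begin{lem}\label{dense}
Let $S=e^L$ and $\calc=\{h\in L^2:S^mh\ge0\text{ for some integer }m\ge0\}$. Then $\calc\cup(-\calc)$ is dense in $L^2$.
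\end{lem}

\begin{proof}
The operator $S$ is bounded and self-adjoint, and maps nonzero nonnegative functions to strictly positive ones. The set $\calc$ is a convex cone. The heat kernel at time $1$ is at most $2^{n/2}$ times the heat kernel at time $2$. By \eqref{gauss}, there is thus $A>0$ such that $S(AS-1)$ preserves positivity.

Let $q$ be a polynomial that is positive on $\R$. By P\'olya's theorem \cite[Section 2.24]{hlp}, a polynomial in $y$ that is positive on $[0,\infty)$ has nonnegative coefficients after multiplication by a high power of $1+y$. Taking $y=AS-1$, we get $S^mq(S)=\sum_{j=0}^dc_j(AS-1)^j$ with $c_j\ge0$. Hence $S^{m+d}q(S)$ preserves positivity, and $q(S)$ maps nonnegative functions into $\calc$.

Let $\xi\ne0$ belong to the dual cone, that is, $(\xi,h)\ge0$ for all $h\in\calc$. Then $q(S)\xi\ge0$ for every such polynomial $q$. By polynomial approximation of $\sqrt q$, the same holds for every continuous $q\ge0$. Suppose the spectral measure of $\xi$ has two points in its support. Then there are continuous $q_1,q_2\ge0$ with $q_1q_2=0$ and $q_i(S)\xi\ne0$. The number $(Sq_1(S)\xi,q_2(S)\xi)$ is zero by the spectral theorem, and strictly positive by the positivity of $S$. This is impossible, so $\xi$ is a strictly positive eigenfunction, say $S\xi=\mu_1\xi$ with $\mu_1>0$.

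Any other nonzero element of the dual cone is also a positive eigenfunction. It is not orthogonal to $\xi$, so it has the same eigenvalue. This eigenvalue is simple. Indeed, if $Sw=\mu_1w$ and $w\perp\xi$, then $S|w|-\mu_1|w|$ is nonnegative and orthogonal to $\xi$, so $S|w|=|Sw|$. Thus $w$ has one sign, and $w=0$. The dual cone is therefore $\{0\}$ or a ray. By the Hahn--Banach theorem, the closure of $\calc$ is $L^2$ or a closed half-space.
\end{proof}

Let $X$ be one of the following Banach spaces, each continuously embedded in $\calg$: the space $L^2$ of time independent forces, the space $L^2_T$ of $T$-periodic forces in $L^2_{loc}(\R,L^2)$, or the space $L^2_b$ of forces with $\sup_t\int_t^{t+1}\|g\|^2<\infty$. A property holds for \emph{generic} $g\in X$ if it holds on a dense $G_\delta$ subset of $X$.

\begin{thm}\label{thmB}
Assume \eqref{f1}--\eqref{f3}.
\begin{itemize}
\item[(i)] Let $\nu$ be any Borel probability measure on $\R\setminus\{0\}$. For generic $g\in X$, the attractor collapses at $(\alpha,g)$ for $\nu$-almost every $\alpha$.
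\item[(ii)] If \eqref{flin} holds, then for generic $g\in L^2_T$ it collapses for every $\alpha\ne0$.
\item[(iii)] If \eqref{fC1} holds, then for generic $g\in L^2$ it collapses for every $\alpha\ne0$.
\end{itemize}
\end{thm}

\begin{proof}
The functions
$$g\mapsto\int\Gamma(\alpha,g)\,\nu(d\alpha),\qquad g\mapsto\max_{1/j\le|\alpha|\le j}\Gamma(\alpha,g),\quad j=1,2,\dots,$$
are nonnegative and upper semicontinuous on $X$. Their zero sets are therefore $G_\delta$ sets, and only density remains to be proved.

(i) If $g\in X$, then $\hat g\in X$. Integrate the finite partial sums in Lemma \ref{count} with respect to $\nu$. This shows that $\int\Gamma(\alpha,g+\eps\hat g)\,\nu(d\alpha)=0$ for all but countably many $\eps\in[0,1]$.

(ii) Bounded forces that vanish outside a ball of $\R^n$ are dense in $L^2_T$. Take such a force and a weight $\phi$, and redefine the force to be $\psi+\phi$ for $t\in[0,2\eta]+T\mathbb Z$. The change tends to zero in $L^2_T$ as $\eta\to0$, and Lemma \ref{window} applies.

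(iii) By Lemma \ref{dense}, it suffices to approximate forces with $h_0=g+f(\cdot,0)\in\pm\calc$. Suppose $S^mh_0\ge0$; the other sign is symmetric. Put
$$\phi=e^{-\kappa|\cdot|}*\big(\psi+|h_0|+e^{-|\cdot|}\big),\qquad h_\eps=e^{\eps L}h_0+\eps\phi .$$
Then $h_\eps\to h_0$ in $L^2$ as $\eps\to0$. By \eqref{wt} and \eqref{gauss}, $|h_\eps|\le C_\eps\phi$ and $S^mh_\eps\ge c\,\eps\phi$. So Lemma \ref{auton} applies to the force $h_\eps-f(\cdot,0)$.
\end{proof}

In (i), a suitable choice of $\nu$ covers Lebesgue almost every $\alpha$ together with any prescribed countable set of nonzero intensities. Part (ii) needs no assumption beyond those of \cite{wan14}.

\section{Hausdorff Convergence of Attractors}

We now return to the limit $\alpha\to0$, and omit $g$ from the notation. When $g$ is independent of time, $\cale$ denotes the set of time independent solutions of the equation with $\alpha=0$.

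\begin{lem}\label{grad}
Let $g$ be independent of time and $W=0$. For every $\eps>0$ there is $N_\eps$ such that each moderate complete solution satisfies $\dist_Y(u(j),\cale)\ge\eps$ for at most $N_\eps$ integers $j$.
\end{lem}

\begin{proof}
Here $B$ is constant, so the moderate complete solutions are uniformly bounded in $L^2$. Fix such a solution $u$ and $a\in\R$. Let $u_k$ be the solutions of the Yosida approximations with $u_k(a)=u(a)$. They satisfy $\frac d{dt}J_k(u_k)=-\|\partial_tu_k\|^2$ for almost every $t>a$, where
$$
J_k(w)=\frac12\|\nabla w\|^2+\frac{\lambda-\ell}2\|w\|^2+\ii\int_0^{w(x)}\beta_k(x,s)\,ds\,dx-(h,w).
$$
The inner integral lies between $0$ and $\beta_k(x,w)w$. Hence $J_k(w)\ge-C(1+\|w\|^2)$, and \eqref{ener} gives
$$J_k(u_k(a+1))\le\int_a^{a+1}J_k(u_k)\le C.$$
Thus $\int_{a+1}^b\|\partial_tu_k\|^2\le C(1+\|u_k(b)\|^2)$, with $C$ independent of $u$, $a$, $b$ and $k$. Letting $k\to\infty$, and then $a\to-\infty$ and $b\to\infty$, we obtain $\int_\R\|u_t\|^2\le C$.

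On the other hand, there is $\delta>0$ such that $\dist_Y(u(j),\cale)\ge\eps$ implies $\int_j^{j+1}\|u_t\|^2\ge\delta$. Otherwise, time translation and Lemma \ref{pull} would give a solution that is constant on $[0,1]$ with value outside $\cale$. We may take $N_\eps=C/\delta$.
\end{proof}

\begin{thm}\label{thmC}
Assume \eqref{f1}--\eqref{f3}. Let $g\in\calg$ be such that the attractor collapses for a sequence of intensities $\alpha_k\to0$. By Theorem \ref{thmB}, this is the case for generic $g\in X$. Let $\tau\in\R$.
\begin{itemize}
\item[(i)] If $\cala_0(\tau)$ is a point, then $\cala_\alpha(\tau,\omega)\to\cala_0(\tau)$ in the Hausdorff metric of $Y$ as $\alpha\to0$, for every $\omega$. Otherwise this convergence fails almost surely. In fact, almost surely,
$$\dist_Y\big(\cala_0(\tau),\cala_{\alpha_k}(\tau,\omega)\big)\ge\tfrac12\diam_Y\cala_0(\tau)\quad\text{for all }k .$$
\item[(ii)] If the attractor collapses at $\alpha_*$, then $\alpha\mapsto\cala_\alpha(\tau,\omega)$ is almost surely continuous at $\alpha_*$ in the Hausdorff metric of $Y$.
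\item[(iii)] If $g$ is independent of time, then $\dist_Y(\cala_{\alpha_k}(\tau,\omega),\cale)\to0$ in probability.
\end{itemize}
\end{thm}

\begin{proof}
Upper semicontinuity of nonempty sets at a one-point limit is the same as Hausdorff convergence. So \eqref{main} gives (ii) and the first statement in (i). The lower bound in (i) is the triangle inequality, since $\cala_{\alpha_k}(\tau,\omega)$ is a point.

For (iii), put $d_k(t)=\min\{1,\dist_Y(\calk(t,\alpha_k\omega),\cale)\}$. This is measurable by \eqref{Kusc}, and its law does not depend on $t$ by \eqref{shift}. Almost surely there is, for each $k$, exactly one moderate complete solution driven by $\alpha_k\omega$. Lemmas \ref{pull} and \ref{grad} then give
$$\limsup_{k\to\infty}\frac1m\sum_{j=1}^md_k(j)\le\eps+\frac{N_\eps}m\quad\text{almost surely}.$$
By Fatou's lemma, $\limsup_k\E d_k(\tau)\le\eps+N_\eps/m$. Let $m\to\infty$ and then $\eps\to0$.
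\end{proof}

Our last result shows that hyperbolicity does not imply Hausdorff convergence, and that ``generic'' cannot be replaced by ``every'' in Theorems \ref{thmB} and \ref{thmC}. Let
$$
n=1,\qquad\lambda=\tfrac12,\qquad f(x,s)=2\sech^2x\,\tanh s-s^3,\qquad g(x)=\eps e^{-|x|/4}.
$$
These data satisfy all our conditions, and also those of \cite{wan14} with $p=4$.

\begin{prop}\label{example}
For small $|\eps|$, the deterministic equation has exactly three equilibria, all hyperbolic. If $\eps\ne0$, the attractor collapses for every $\alpha\ne0$, so Hausdorff convergence fails almost surely when $|\eps|$ is small. If $\eps=0$, then $\cala_0$ is an arc, and $\cala_\alpha(\tau,\omega)\to\cala_0$ in the Hausdorff metric of $L^2$ as $\alpha\to0$, for all $\tau$ and $\omega$.
\end{prop}

\begin{proof}
With $\psi=2\sech^2x$, the function $e^{-|x|/4}$ is a weight. For $\eps\neq0$, collapse follows from Lemma \ref{auton} with $t_0=0$.

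Let $\eps=0$. The spectrum of the P\"oschl--Teller operator $L=\partial_x^2-\frac12+2\sech^2x$ consists of $(-\infty,-\frac12]$ and the simple eigenvalue $\frac12$, with eigenfunction $\sech x$. For $W\in\Omega$, the function
$$y(t)=\Big(4\int_{-\infty}^te^{-(t-r)-2(W(t)-W(r))}dr\Big)^{-1/2}$$
grows subexponentially and satisfies $(zy)'=z(y/2-2y^3)$. Since $f(x,s)\ge2s\sech^2x-2s^3$ for $s\ge0$, the function $y(t)\sech x$ is a subsolution of \eqref{v}. Start solutions from it at times tending to $-\infty$. Lemmas \ref{kato}(iii) and \ref{pull} then give
\be\label{sub}
\uo(t,W)\ge y(t)\sech x .
\ee
In particular, $u_*=\uo(\cdot,0)$ is a positive equilibrium.

Put $q(x,s)=f(x,s)/s$, extended continuously to $s=0$. This function is even and strictly decreasing in $|s|$, and $q(x,0)=2\sech^2x$. A nonzero equilibrium $u$ is a null vector of $\partial_x^2-\frac12+q(x,u)\le L$. By the min-max principle, $0$ is the top of the spectrum of this operator, so $u$ has a strict sign. If $u>0$, then $u\le u_*$ and $\int(q(x,u)-q(x,u_*))uu_*\,dx=0$, whence $u=u_*$. The equilibria are thus $0$ and $\pm u_*$. The first is hyperbolic with one unstable direction. The other two are linearly stable, since $f_s(x,u_*)<q(x,u_*)$. For small $|\eps|$, all equilibria are $H^1$-close to these three by \eqref{main}. The implicit function theorem now gives the first assertion.

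For $\eps=\alpha=0$, the equation is a smooth gradient system in $H^1(\R)$. Its attractor is the union of the unstable manifolds of the equilibria \cite{hale,hen}. Since $f$ is odd, $\cala_0$ consists of the three equilibria and two orbits leading from $0$ to $u_*$ and to $-u_*$. It is an arc with endpoints $\pm u_*$.

Finally, let $W=\alpha\theta_{-\tau}\omega$ and $\alpha\to0$, so that $y(t)\to\frac12$ for every $t$. By Lemma \ref{pull} and \eqref{sub}, each limit of $\uo(\cdot,W)$ is a complete orbit in $\cala_0$ that stays above $\frac12\sech x$. The only such orbit is $u_*$. Thus $\uo(\tau,W)\to u_*$, and by symmetry $\uu(\tau,W)\to-u_*$. Along any sequence of intensities tending to zero, the sets $\cala_\alpha(\tau,\omega)$ have precompact union by \eqref{main}, so a subsequence converges in the Hausdorff metric. By Lemma \ref{K}, the limit is a connected subset of the arc $\cala_0$. It contains both endpoints, and hence equals $\cala_0$.
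\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{acdr} J. M. Arrieta, J. W. Cholewa, T. Dlotko and A. Rodr\'iguez-Bernal, Asymptotic behavior and attractors for reaction diffusion equations in unbounded domains, \emph{Nonlinear Anal.} 56 (2004), 515--554.

\bibitem{blw} P. W. Bates, K. Lu and B. Wang, Random attractors for stochastic reaction-diffusion equations on unbounded domains, \emph{J. Differential Equations} 246 (2009), 845--869.

\bibitem{bby} L. A. Bianchi, D. Bl\"omker and M. Yang, Additive noise destroys the random attractor close to bifurcation, \emph{Nonlinearity} 29 (2016), 3934--3960.

\bibitem{bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{bs} O. Butkovsky and M. Scheutzow, Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting, \emph{Comm. Math. Phys.} 379 (2020); arXiv:1907.03725.

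\bibitem{cclo} T. Caraballo, A. N. Carvalho, J. A. Langa and A. N. Oliveira-Sousa, Continuity and topological structural stability for nonautonomous random attractors, arXiv:2111.13006.

\bibitem{cclr} T. Caraballo, H. Crauel, J. A. Langa and J. C. Robinson, The effect of noise on the Chafee-Infante equation: a nonlinear case study, \emph{Proc. Amer. Math. Soc.} 135 (2007), 373--382.

\bibitem{clr} T. Caraballo, J. A. Langa and J. C. Robinson, Upper semicontinuity of attractors for small random perturbations of dynamical systems, \emph{Comm. Partial Differential Equations} 23 (1998), 1557--1581.

\bibitem{chu} I. Chueshov, \emph{Monotone Random Systems: Theory and Applications}, Lecture Notes in Math. 1779, Springer, 2002.

\bibitem{cs} I. Chueshov and M. Scheutzow, On the structure of attractors and invariant measures for a class of monotone random systems, \emph{Dyn. Syst.} 19 (2004), 127--144.

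\bibitem{cf94} H. Crauel and F. Flandoli, Attractors for random dynamical systems, \emph{Probab. Theory Related Fields} 100 (1994), 365--393.

\bibitem{cf98} H. Crauel and F. Flandoli, Additive noise destroys a pitchfork bifurcation, \emph{J. Dynam. Differential Equations} 10 (1998), 259--274.

\bibitem{fgs} F. Flandoli, B. Gess and M. Scheutzow, Synchronization by noise for order-preserving random dynamical systems, \emph{Ann. Probab.} 45 (2017), 1325--1350.

\bibitem{gk} P. G. Geredeli and A. Khanmamedov, Long-time dynamics of the parabolic $p$-Laplacian equation, \emph{Commun. Pure Appl. Anal.} 12 (2013), 735--754.

\bibitem{hale} J. K. Hale, \emph{Asymptotic Behavior of Dissipative Systems}, Amer. Math. Soc., 1988.

\bibitem{hr} J. K. Hale and G. Raugel, Lower semicontinuity of attractors of gradient systems and applications, \emph{Ann. Mat. Pura Appl.} 154 (1989), 281--326.

\bibitem{hlp} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

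\bibitem{hen} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{kato} T. Kato, Schr\"odinger operators with singular potentials, \emph{Israel J. Math.} 13 (1972), 135--148.

\bibitem{kt} A. Kor\'anyi and J. C. Taylor, Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces, \emph{Proc. Amer. Math. Soc.} 94 (1985), 273--278.

\bibitem{lgl} Y. Li, A. Gu and J. Li, Existence and continuity of bi-spatial random attractors and application to stochastic semilinear Laplacian equations, \emph{J. Differential Equations} 258 (2015), 504--534.

\bibitem{rrv} J. C. Robinson, A. Rodr\'iguez-Bernal and A. Vidal-L\'opez, Pullback attractors and extremal complete trajectories for non-autonomous reaction-diffusion problems, \emph{J. Differential Equations} 238 (2007), 289--337.

\bibitem{sim} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

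\bibitem{str} W. A. Strauss, On weak solutions of semi-linear hyperbolic equations, \emph{An. Acad. Brasil. Ci.} 42 (1970), 645--651.

\bibitem{wan09} B. Wang, Upper semicontinuity of random attractors for non-compact random dynamical systems, \emph{Electron. J. Differential Equations} 2009, No. 139, 1--18.

\bibitem{wan12} B. Wang, Sufficient and necessary criteria for existence of pullback attractors for non-compact random dynamical systems, \emph{J. Differential Equations} 253 (2012), 1544--1583.

\bibitem{wan14} B. Wang, Existence and upper semicontinuity of attractors for stochastic equations with deterministic non-autonomous terms, \emph{Stoch. Dyn.} 14 (2014); arXiv:1205.4658.

\bibitem{zhao} W. Zhao, Existences and upper semi-continuity of pullback attractors in $H^1(\R^N)$ for non-autonomous reaction-diffusion equations perturbed by multiplicative noise, \emph{Electron. J. Differential Equations} 2016, No. 294, 1--28.

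\bibitem{zs} W. Zhao and S. Song, Regularity of pullback attractors and equilibria for a stochastic non-autonomous reaction-diffusion equations perturbed by a multiplicative noise, arXiv:1504.04153.

\end{thebibliography}

\end{document}
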